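# The Kakeya problem for circular arcs, spheres and convex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham asked in 1974 whether a circular arc can be moved to any position in the plane within arbitrarily small area. This is known to be possible for arcs shorter than a semicircle. We prove that it is impossible for every other closed arc. More generally, in every dimension, a subset of finitely many concentric spheres can be moved in this way if and only if it misses a line through the centre. We also prove that every $C^1$ hypersurface can be moved within a null set if, at each moment, one deletes only points having one common normal line. For an analytic convex surface of positive curvature, one deleted point suffices unless the surface has constant width, in which case exactly two are needed.

## 1. Introduction

Throughout, $n\ge2$, $S$ is the unit sphere of $\mathbb R^n$, $B(x,r)$ is an open ball, and $|\cdot|$ is outer Lebesgue measure. Let $G$ be the group of orientation-preserving isometries of $\mathbb R^n$. A *motion* is a continuous map $\gamma:[0,1]\to G$. Under it, a set $E$ sweeps
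$$\gamma[E]=\bigcup_{t}\gamma(t)E .$$
The set $E$ has the *strong Kakeya property* if, for every $g\in G$ and $\varepsilon>0$, there is a motion from the identity to $g$ with $|\gamma[E]|<\varepsilon$.

### Previous results

In the plane, a segment has this property (Besicovitch [1]), and so does a finite union of parallel segments (Davies [7]). Cunningham [6] asked about circular arcs.

- Héra and Laczkovich [8] proved the property for arcs of the unit circle of length less than $1.32$. They left open whether all arcs other than the full circle have it.
- Csörnyei, Héra and Laczkovich [5] proved that a closed connected planar set with the property is a point, a segment or a circular arc. They repeated the question about long arcs, and also asked about finite unions of concentric arcs.
- Chang and Csörnyei [3] proved the property for a circle with two antipodal open arcs removed, hence for all arcs shorter than a semicircle. They showed that a circle can be translated within a null set if two points are deleted at each moment, and asked whether one point suffices.
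- Joseph, Keleti, Kökényesi, Máthé and Schmidt [9] recently proved the property for a circle with two antipodal points removed.
- In $\mathbb R^n$, Chang, Dosidis and Kim [4] moved a sphere within a null set by deleting a great $(n-2)$-sphere at each moment. Li, Wang and Wang [11] extended this to rectifiable hypersurfaces. Their deleted sets have surface measure zero and are typically $(n-2)$-dimensional. Kökényesi [10] proved the strong Kakeya property for a class of cylinders in $\mathbb R^3$.

To our knowledge, no proper subset of a circle in the plane was known to fail the property.

### New results

**Theorem A.** *Let $E$ be an arbitrary subset of a finite union of spheres in $\mathbb R^n$ centred at $0$. Then $E$ has the strong Kakeya property if and only if some line through $0$ is disjoint from $E$.*

*In particular, a closed circular arc has the property if and only if it is shorter than a semicircle, and a closed spherical cap has it if and only if it is smaller than a hemisphere.*

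The necessity is new in every dimension, and it answers the question of Héra and Laczkovich negatively. The sufficiency is new for $n\ge3$, where it replaces the great subsphere of [4] by two points. For $n=2$, sufficiency follows from [3] for compact sets and from [9] for a single circle.

Beyond the threshold, the volume needed does not depend on the set. For $E\subset S$ let
$$V_E(d)=\inf\{|\gamma[E]| : \gamma(0)=\mathrm{id},\ |\gamma(1)0|=d\}.$$
Let $\omega_{n-1}$ be the volume of the unit ball of $\mathbb R^{n-1}$.

**Theorem B.** *The function $V_E$ is the same for all $E\subsetneq S$ with $E\cup(-E)=S$. It satisfies*
$$|B(a,1)\setminus B(0,1)|\le V_E(d)\le\omega_{n-1}d,\qquad |a|=d .$$
*In particular, $V_E(d)=\omega_{n-1}d+O(d^3)$ as $d\to0$.*

Thus a closed unit semicircle is exactly as hard to move as a circle with one point removed. Moving its centre by a distance of at least $2$ sweeps area at least $\pi$.

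**Corollary C.** *Let $E\subset\mathbb R^2$ be closed with finitely many components, and let $E_0$ be the union of the components that are not single points. Then $E$ has the strong Kakeya property if and only if $E_0$ is either a finite (possibly empty) union of parallel segments, or a finite union of concentric arcs that misses a line through their centre.*

The positive results come from a general theorem. Hypersurfaces are embedded, but need not be compact or connected. Surface measure is denoted by $\sigma$.

**Theorem D.** *Let $\Sigma_1,\Sigma_2,\dots$ be $C^1$ hypersurfaces in $\mathbb R^n$, and let $Z\subset\bigcup_i\Sigma_i$ be compact with $\sigma(Z)=0$. Every motion can be uniformly approximated, with the same endpoints, by motions $\gamma$ for which there are a null set $N\supset\gamma[Z]$ and lines $L_t$ with the following property:*

*if $t\in[0,1]$, $p\in\Sigma_i$ and $\gamma(t)p\notin N$, then the normal line of $\Sigma_i$ at $p$ is $L_t$.*

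**Corollary E.** *Suppose a $C^1$ hypersurface in $\mathbb R^n$ is invariant under a one-parameter group of isometries with no common fixed point. Then all its compact subsets have the strong Kakeya property. This applies to all $C^1$ cylinders and to the helicoid.*

Finally, let $K$ be a convex body whose boundary $\Sigma$ is real-analytic with positive Gaussian curvature. For $p\in\Sigma$, let $p^*$ be the point with the opposite outer normal, and put
$$[p]=\begin{cases}\{p,p^*\}&\text{if $K$ has constant width,}\\ \{p\}&\text{otherwise.}\end{cases}$$
Let $H$ be the identity component of the symmetry group of $K$. The *core* of a compact set $E\subset\Sigma$ is
$$C(E)=\{p\in\Sigma : [hp]\cap E\ne\emptyset\text{ for all }h\in H\}.$$
We say that $\Sigma$ *can be moved with $k$ punctures* if, for each $g\in G$, there are a motion $\gamma$ from the identity to $g$ and a null set $N$ such that every $\gamma(t)\Sigma\setminus N$ has at most $k$ points.

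**Theorem F.**

*(a) The least number of punctures with which $\Sigma$ can be moved is $2$ if $K$ has constant width, and $1$ otherwise.*

*(b) A compact set $E\subset\Sigma$ has the strong Kakeya property if $\sigma(C(E))=0$, and fails it if $C(E)$ has interior points in $\Sigma$. In particular, a compact subanalytic $E$ has the property if and only if $C(E)$ has empty interior.*

For the circle, (a) answers the question of Chang and Csörnyei negatively. Every non-spherical ellipsoid, in contrast, needs just one puncture. By (b), a compact subanalytic subset of a non-spherical ellipsoid of revolution in $\mathbb R^3$ has the strong Kakeya property exactly when it contains no zone between two parallels.

### Methods

The obstruction is a matching argument. A point that ends up inside a moving ball enters it for a last time, and we pair it with the point antipodal to it at that moment. This pairing is injective and preserves measure. It depends on the radius being exactly constant: if arbitrarily small dilations are allowed, every proper closed arc can be moved in small area [3]. Cunningham [6] found the same threshold for great-circle arcs moving on $S^2$ (see also [9]), but there the antipode of a point does not depend on the position of the circle.

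For Theorem D we use two observations from [3]: nearly tangential motion sweeps little, and a small perturbation of a motion adds little to the volume swept. We replace the explicit Venetian blind construction by a recursion for seminorms, applied to only two pieces of surface at a time. Baire category, whose role is also noted in [3], then handles all pairs simultaneously.

## 2. Preliminaries

Give $G$ a left-invariant Riemannian metric, and give motions the uniform distance. Motions with prescribed endpoints form a complete metric space.

The Lie algebra $\mathfrak g$ consists of the vector fields $X(x)=Mx+b$ with $M$ skew-symmetric. Let $e_X$ be the motion $t\mapsto\exp(tX)$. A motion is *polygonal* if it is a finite concatenation of left translates of such motions. Every motion is a uniform limit of polygonal motions with the same endpoints.

**Openness.** Let $Q$ be compact, let $\phi_1,\dots,\phi_k:Q\to\mathbb R^n$ be continuous, and let $U$ be open. Then
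$$\{g\in G:\text{ for every }q\in Q\text{ some }g\phi_j(q)\text{ lies in }U\}\quad\text{is open.}\tag{1}$$
Indeed, its complement is the projection of a closed subset of $G\times Q$. So if a motion satisfies such a condition at all times, then so do all nearby motions.

**Normal lines.** For a point $p$ of a $C^1$ hypersurface with unit normal $\nu(p)$, define a nonzero linear functional on $\mathfrak g$ by
$$\ell_p(X)=\langle X(p),\nu(p)\rangle .$$
The sign of $\nu$ will not matter. We have
$$\ell_p,\ell_q\text{ are linearly dependent}\iff \ell_p=\pm\ell_q\iff\text{the normal lines at }p,q\text{ coincide}.\tag{2}$$
To see this, test on constant fields: dependence forces parallel normals. Choose signs so that $\nu(p)=\nu(q)=\nu$. Then dependence means $\ell_p=\ell_q$, that is, $\langle M(p-q),\nu\rangle=0$ for all skew $M$. This holds exactly when $p-q\in\mathbb R\nu$.

**The area formula.** Let $\Sigma$ be a $C^1$ hypersurface, let $\Phi:[0,1]\times\Sigma\to\mathbb R^n$ be piecewise $C^1$, and let $\Omega$ be Borel. Then $\Phi(\Omega)$ is measurable and
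$$|\Phi(\Omega)|\le\int_\Omega J\Phi\,dt\,d\sigma,$$
with equality if $\Phi$ is injective on $\Omega$. The map $(t,p)\mapsto g\exp(tX)p$ has Jacobian $|\ell_p(X)|$. Hence, for compact $A\subset\Sigma$,
$$|e_X[A]|\le\int_A|\ell_p(X)|\,d\sigma(p).\tag{3}$$

## 3. The obstruction

**Proposition 1.** *Let $r>0$, and let $\Lambda\subset\mathbb R$ be finite with $|\rho|\ge r$ for all $\rho\in\Lambda$. Let $z:[0,1]\to\mathbb R^n$ be continuous, and put*
$$D=B(z(1),r)\setminus B(z(0),r).$$
*Suppose that $W\subset\mathbb R^n$ and that, for every $t\in[0,1]$ and $e\in S$, there is $\rho\in\Lambda$ with $z(t)+\rho e\in W$. Then $|W|\ge|D|/\#\Lambda$. If $\Lambda=\{r,-r\}$, then $|W|\ge|D|$.*

*Proof.* By outer regularity we may assume that $W$ is open. By (1) we may then assume that $z$ is piecewise linear, without changing its endpoints. Put $\Phi_\rho(t,e)=z(t)+\rho e$ and
$$\Omega=\{(t,e)\in[0,1)\times S:\ z(t)+re\in B(z(s),r)\text{ for all }s\in(t,1]\}.$$
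This set is Borel, because its complement in $[0,1)\times S$ is the projection of a countable union of compact sets.

*Step 1: $D\subset\Phi_r(\Omega)$.* For $x\in D$, let $t$ be the last time at which $|x-z(t)|\ge r$. Then $t<1$ and $|x-z(t)|=r$. Writing $x=z(t)+re$, we have $(t,e)\in\Omega$.

*Step 2: $\Phi_\rho$ is injective on $\Omega$ whenever $|\rho|\ge r$.* Suppose that $(t,e),(s,e')\in\Omega$ have the same image. If $s=t$, then $e=e'$. Otherwise assume $t<s$ and put $w=z(s)-z(t)$. The definition of $\Omega$ gives $|re-w|<r$, that is,
$$|w|^2<2r\langle w,e\rangle .$$
In particular, $w\neq0$ and $\langle w,e\rangle>0$. Equality of the images gives $\rho e-w=\rho e'$, so
$$|w|^2=2\rho\langle w,e\rangle .$$
Together these imply $0<\rho<r$, a contradiction.

*Step 3: comparison of measures.* We have
$$J\Phi_\rho(t,e)=|\rho|^{n-1}|\langle z'(t),e\rangle|\ge J\Phi_r(t,e)\qquad(\rho\in\Lambda).$$
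By hypothesis, the Borel sets $\Omega_\rho=\Omega\cap\Phi_\rho^{-1}(W)$, $\rho\in\Lambda$, cover $\Omega$. Steps 1 and 2 and the area formula give
$$|D|\le\sum_{\rho\in\Lambda}\int_{\Omega_\rho}J\Phi_r\le\sum_{\rho\in\Lambda}\int_{\Omega_\rho}J\Phi_\rho=\sum_{\rho\in\Lambda}|\Phi_\rho(\Omega_\rho)| .$$
Each set in the last sum lies in $W$, which proves the first claim.

For the second, note that $\Phi_r(\Omega)\subset B(z(1),r)$. The point $\Phi_{-r}(t,e)$ is at distance $2r$ from $\Phi_r(t,e)$, so $\Phi_{-r}(\Omega)$ misses this ball. The two sets in the sum are therefore disjoint. ∎

**Proof of necessity in Theorem A.** Let the radii be $r_1<\dots<r_k$, and suppose that every line through $0$ meets $E$. For any motion $\gamma$ from the identity to $g$, Proposition 1 applies with
$$z(t)=\gamma(t)0,\qquad W=\gamma[E],\qquad r=r_1,\qquad\Lambda=\{\pm r_1,\dots,\pm r_k\}.$$
It gives
$$|\gamma[E]|\ge\frac{|B(g0,r_1)\setminus B(0,r_1)|}{2k}.$$
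When $g0\ne0$, this bound is positive and independent of $\gamma$. ∎

## 4. Proof of Theorem D

A *patch* is a compact subset of a specified $\Sigma_i$, with the normals of that hypersurface. For patches $A,B$ and a motion $\gamma$, define
$$m(\gamma;A,B)=\inf\{|U|:\ U\text{ is open and, for each }t,\ \gamma(t)A\subset U\text{ or }\gamma(t)B\subset U\}.$$
This is the volume needed if, at each moment, we may discard either patch. By (1), $m$ is upper semicontinuous in $\gamma$. Let
$$c(\gamma;A,B)=\sup_{\varepsilon>0}\ \inf\{m(\tilde\gamma;A,B):\ \operatorname{dist}(\tilde\gamma,\gamma)<\varepsilon,\ \tilde\gamma\text{ has the endpoints of }\gamma\}.$$
Then $c\le m$, and $c$ is lower semicontinuous on each space of motions with prescribed endpoints.

The quantity $m$ is invariant under left translation, reversal and reparametrization of the motion. It is subadditive under concatenation, as one sees by taking the union of the open sets. These properties pass to $c$, because approximating motions keep their endpoints.

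For $X\in\mathfrak g$ put
$$\|X\|_{A,B}=\sup_{s>0}\frac{c(e_{sX};A,B)}{s}.$$
This is symmetric in $A$ and $B$. By (3),
$$\|X\|_{A,B}\le\int_A|\ell_p(X)|\,d\sigma(p).\tag{4}$$
In particular it is finite, and it vanishes if either patch has surface measure zero.

**Lemma 2.** *The function $\|\cdot\|_{A,B}$ is a seminorm on $\mathfrak g$. If $A=A'\cup A''$ with $A',A''$ compact, then*
$$\|X\|_{A,B}\le\|X\|_{A',B}+\int_{A''}|\ell_p(X)|\,d\sigma(p).\tag{5}$$

*Proof.* Positive homogeneity follows from the definition. Since $e_{-X}(t)=\exp(-X)e_X(1-t)$, we also have $\|-X\|=\|X\|$.

For the triangle inequality, fix $X,Y\in\mathfrak g$ and $s>0$. For large $k$ there is $R_k\in\mathfrak g$ of size $O(k^{-2})$ such that
$$\exp(sX/k)\exp(sY/k)\exp(R_k)=\exp\big(s(X+Y)/k\big).$$
Concatenate left translates of $e_{sX/k}$, $e_{sY/k}$ and $e_{R_k}$, and repeat this block $k$ times, giving each block time $1/k$. The resulting motions $\gamma_k$ have the endpoints of $e_{s(X+Y)}$ and converge to it uniformly. By subadditivity and (4),
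$$c(\gamma_k)\le s\|X\|+s\|Y\|+O(1/k).$$
Lower semicontinuity gives $c(e_{s(X+Y)})\le s\|X\|+s\|Y\|$, as required.

For (5), let $U$ be any open set containing $e_{sX}[A'']$. Every motion $\gamma$ close enough to $e_{sX}$ satisfies $\gamma[A'']\subset U$, and hence
$$m(\gamma;A,B)\le m(\gamma;A',B)+|U|.$$
Therefore $c(e_{sX};A,B)\le c(e_{sX};A',B)+|e_{sX}[A'']|$. Now apply (3) and divide by $s$. ∎

**Lemma 3.** *Let $p\in\Sigma_i$ and $q\in\Sigma_j$ have different normal lines. Then there are patches $A$ and $B$, neighbourhoods of $p$ in $\Sigma_i$ and of $q$ in $\Sigma_j$, such that $\|\cdot\|_{A,B}$ vanishes identically.*

*Proof.* Call a pair $X,Y\in\mathfrak g$ *admissible* if
$$|\ell_x(Y)|<\tfrac12|\ell_x(X)|\quad(x\in A),\qquad|\ell_x(X)|<\tfrac12|\ell_x(Y)|\quad(x\in B).$$
By (2), there are $X,Y$ with $\ell_p(X)=\ell_q(Y)=1$ and $\ell_p(Y)=\ell_q(X)=0$. Choose $A$ and $B$ so small that this pair is admissible. Admissibility is an open condition, and a seminorm vanishing on a nonempty open set is zero. So it suffices to prove $\|X\|_{A,B}=0$ for every admissible pair.

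Fix such a pair. Define continuous functions with values in $(-\frac12,\frac12)$ by
$$a(x)=\frac{\ell_x(Y)}{\ell_x(X)}\quad(x\in A),\qquad b(x)=\frac{\ell_x(X)}{\ell_x(Y)}\quad(x\in B).$$
Let $k\geq1$, $\delta=1/k$ and $s_i=-\frac12+i\delta$. From now on the indices $i,j$ range over $0,\dots,k$. Put
$$A_i=\{x\in A:a(x)\le s_i\},\qquad B_j=\{x\in B:b(x)\le s_j\},$$
$$P_i=Y-s_iX,\qquad Q_j=X-s_jY.$$
Write $\|\cdot\|_{i,j}$ for $\|\cdot\|_{A_i,B_j}$, and let
$$u_{i,j}=\max\big(\|P_i\|_{i,j},\|Q_j\|_{i,j}\big).$$
Since $A_0=B_0=\emptyset$, we have $u_{0,j}=u_{i,0}=0$. The identities
$$X=\frac{Q_j+s_jP_i}{1-s_is_j},\qquad Y=\frac{P_i+s_iQ_j}{1-s_is_j}$$
and the bounds $|s_i|,|s_j|\le\frac12$ give
$$\|X\|_{i,j}\le2u_{i,j},\qquad\|Y\|_{i,j}\le2u_{i,j}.\tag{6}$$

For $i,j\ge1$ set
$$\alpha_i=\int_{\{s_{i-1}\le a\le s_i\}}|\ell_x(X)|\,d\sigma,\qquad\beta_j=\int_{\{s_{j-1}\le b\le s_j\}}|\ell_x(Y)|\,d\sigma .$$
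On $\{s_{i-1}\le a\le s_i\}$ we have
$$|\ell_x(P_i)|=|a(x)-s_i|\,|\ell_x(X)|\le\delta|\ell_x(X)|.$$
Use (5), then $P_i=P_{i-1}-\delta X$, and then (6):
$$\|P_i\|_{i,j}\le\|P_i\|_{i-1,j}+\delta\alpha_i\le(1+2\delta)u_{i-1,j}+\delta\alpha_i .$$
Symmetrically,
$$\|Q_j\|_{i,j}\le(1+2\delta)u_{i,j-1}+\delta\beta_j .$$
Induction on $i+j$ now gives
$$u_{i,j}\le\delta(1+2\delta)^{i+j}(\alpha_1+\dots+\alpha_i+\beta_1+\dots+\beta_j).$$
Each point of $A$ or $B$ belongs to at most two of the corresponding sets of integration. Also $A_k=A$, $B_k=B$ and $(1+2/k)^{2k}\le e^4$. Hence
$$\|X\|_{A,B}\le2u_{k,k}\le\frac{4e^4}{k}\left(\int_A|\ell_x(X)|\,d\sigma+\int_B|\ell_x(Y)|\,d\sigma\right).$$
Let $k\to\infty$. ∎

**Proof of Theorem D.** By Lemma 3 and the Lindelöf property, there is a countable family $\mathcal F$ of pairs of patches with two properties:

- $\|\cdot\|_{A,B}=0$ for each $(A,B)\in\mathcal F$;
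- every $(p,q)\in\Sigma_i\times\Sigma_j$ with different normal lines belongs to $A\times B$ for some $(A,B)\in\mathcal F$.

The set $Z$ is a countable union of patches $A$ of surface measure zero. Add the pairs $(A,A)$ to $\mathcal F$. Their seminorms vanish by (4).

For $(A,B)\in\mathcal F$, subadditivity shows that $c(\cdot\,;A,B)$ vanishes on polygonal motions. By lower semicontinuity it vanishes on all motions. Consequently, among motions with prescribed endpoints, each set
$$\{\gamma:m(\gamma;A,B)<2^{-k}\}$$
is dense. It is also open, by upper semicontinuity. By Baire's theorem, a dense set of motions $\gamma$ satisfies $m(\gamma;A,B)=0$ for all $(A,B)\in\mathcal F$.

Fix such a $\gamma$. For a pair $(A,B)$, choose open sets $U_k$ as in the definition of $m$ with $|U_k|<2^{-k}$. Then $N_{A,B}=\limsup_kU_k$ is null. For each $t$, one of the sets $\gamma(t)A$, $\gamma(t)B$ lies in infinitely many $U_k$, and therefore in $N_{A,B}$.

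Let $N$ be the union of the sets $N_{A,B}$. It is null and contains $\gamma[Z]$. If $p\in\Sigma_i$ and $q\in\Sigma_j$ have different normal lines, then for each $t$ at least one of $\gamma(t)p$, $\gamma(t)q$ lies in $N$. So all points carried outside $N$ at time $t$ have the same normal line. ∎

## 5. Spheres

To move a fixed punctured set, we rotate it so that its punctures follow the exceptional points. This requires a continuous choice of punctures. Such a choice was constructed for the circle in [9]. Here it follows from compactness, once the null set is enlarged to an open set.

**Lemma 4.** *Let $M$ be either $S$ or the projective space of lines through $0$, and let $x_0\in M$. Let $T\subset[0,1]$, and let $f:T\to M$ have compact graph. Then there is a continuous $h:[0,1]\to SO(n)$ with $h(t)x_0=f(t)$ for all $t\in T$.*

*Proof.* We may assume $T\neq\emptyset$. Since the graph is compact, $T$ is compact and $f$ is uniformly continuous. Extend $f$ by constants before $\min T$ and after $\max T$, and by a shortest geodesic across each gap of $T$. The extension is continuous. Lift it through the fibre bundle $SO(n)\to M$, $h\mapsto hx_0$. ∎

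**Proof of sufficiency in Theorem A.** Let $\Sigma$ be the union of the spheres, and let $L$ be a line through $0$ that misses $E$. Fix $g\in G$ and $\varepsilon>0$. Apply Theorem D to $\Sigma$ to get a motion $\gamma$ from the identity to $g$ and a null set $N$. Choose an open $U\supset N$ with $|U|<\varepsilon$.

The set
$$\Gamma=\{(t,p)\in[0,1]\times\Sigma:\gamma(t)p\notin U\}$$
is compact. Let $T$ be its projection to $[0,1]$. The normal line of $\Sigma$ at $p$ is $\mathbb Rp$. So for $t\in T$, all $p$ with $(t,p)\in\Gamma$ span the same line $f(t)$. The graph of $f$ is a continuous image of $\Gamma$, hence compact.

Lemma 4 gives a path $h$ with $h(t)L=f(t)$ on $T$. Since $h(t)E$ misses $h(t)L$, we have $\gamma(t)h(t)E\subset U$ for $t\in T$. For $t\notin T$ this holds because $\gamma(t)\Sigma\subset U$.

The motion $\gamma(t)h(t)$ runs from $h(0)$ to $gh(1)$. Correct its endpoints by rotating about the centre at the beginning and at the end. These rotations sweep only subsets of the null sets $\Sigma$ and $g\Sigma$. ∎

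**Proof of Theorem B.** Let $E,E'$ be proper subsets of $S$, each meeting every antipodal pair. Let $\gamma$ be a motion as in the definition of $V_E(d)$, and choose an open $U\supset\gamma[E]$ with $|U|<|\gamma[E]|+\varepsilon$.

For every $t$, each antipodal pair of $\gamma(t)S$ meets $U$. By (1), the same holds for a sufficiently close motion $\tilde\gamma$ given by Theorem D for $S$. Let $N$ be the corresponding null set, and choose an open $U'\supset U\cup N$ with $|U'|<|\gamma[E]|+2\varepsilon$.

The set $\tilde\gamma(t)S\setminus U'$ is contained in an antipodal pair, and it does not contain both points of the pair. So there is at most one $f(t)\in S$ with $\tilde\gamma(t)f(t)\notin U'$. The partially defined function $f$ has compact graph. Lemma 4 with $x_0\in S\setminus E'$ gives a path $h$ such that $\tilde\gamma(t)h(t)E'\subset U'$ for all $t$. After an initial rotation about $0$, we obtain
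$$V_{E'}(d)\le|\gamma[E]|+2\varepsilon.$$
Thus $V_{E'}\le V_E$, and equality follows by symmetry.

The lower bound is Proposition 1 with $\Lambda=\{1,-1\}$. For the upper bound, translate a closed hemisphere a distance $d$ along its axis. It sweeps volume $\omega_{n-1}d$. Finally,
$$|B(a,1)\setminus B(0,1)|=\int_{\{y\in\mathbb R^{n-1}:\,|y|<1\}}\min\big(d,\,2\sqrt{1-|y|^2}\big)\,dy=\omega_{n-1}d+O(d^3).\qquad∎$$

## 6. Cylinders, helicoids and planar sets

**Lemma 5.** *Let $E$ be a compact subset of a null set $\Sigma$, and let $H$ be a path-connected subgroup of $G$ preserving $\Sigma$. Let $\gamma$ be a motion from the identity to $g$, and let $N$ be null. Suppose that for every $t$ there is $h\in H$ with $\gamma(t)hE\subset N$. Then $E$ can be moved from the identity to $g$ within arbitrarily small volume.*

*Proof.* Let $U\supset N$ be open with small measure. The open sets $\{t:\gamma(t)hE\subset U\}$, $h\in H$, cover $[0,1]$. So there are $0=t_0<\dots<t_k=1$ and $h_1,\dots,h_k\in H$ with $\gamma(t)h_jE\subset U$ on $[t_{j-1},t_j]$. Put $h_0=h_{k+1}=\mathrm{id}$.

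Follow $\gamma(t)h_j$ on the $j$th interval. At each $t_j$, insert a path from $\gamma(t_j)h_j$ to $\gamma(t_j)h_{j+1}$ within $\gamma(t_j)H$. The swept set lies in $U\cup\bigcup_j\gamma(t_j)\Sigma$. ∎

**Proof of Corollary E.** Let $\Sigma$ be the hypersurface, let $E\subset\Sigma$ be compact, and let $X(x)=Mx+b$ generate the group $H$. Since $\mathbb R^n=\ker M\oplus\operatorname{im}M$, we can choose the origin so that $Mb=0$. Then $b\ne0$, because there is no common fixed point, and
$$\exp(sX)x=e^{sM}x+sb .$$
The field $X$ is tangent to $\Sigma$, and $\langle X(p),b\rangle=|b|^2\neq0$. Hence no normal line of $\Sigma$ is parallel to $b$. The set $\exp(sX)E$ stays within a bounded distance of $sb$, so it misses any given normal line when $s$ is large.

The motions supplied by Theorem D for $\Sigma$ therefore satisfy the hypothesis of Lemma 5. ∎

**Proof of Corollary C.** We use two results from [5, Theorems 1.1 and 1.2]. If a closed planar set has the strong Kakeya property, then its nontrivial components are covered by a null set that is a union of parallel lines or of concentric circles. If the set is also connected and nonempty, then it is a point, a segment or a circular arc.

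Suppose $E$ has the property. It passes to subsets, so $E_0$ is a finite union of parallel segments or of concentric arcs. In the second case, Theorem A gives the required line.

Conversely, suppose $E_0$ has one of the stated forms. By Corollary E or Theorem A, it can be moved to any position within an open set of small area. Since $E_0$ is compact, (1) lets us take the motion polygonal. The finite set $E\setminus E_0$ then sweeps a null set. ∎

## 7. Convex surfaces

We use the notation introduced before Theorem F. Let $P:S\to\Sigma$ be the inverse of the Gauss map. It is an analytic diffeomorphism, and so is the map $p\mapsto p^*$ of $\Sigma$. The width function
$$w(e)=\langle P(e)-P(-e),e\rangle$$
is analytic. Since the derivative of $P$ at $\pm e$ takes values in $e^\perp$,
$$dw_e(v)=\langle P(e)-P(-e),v\rangle\qquad(v\perp e).$$
Thus two distinct points of $\Sigma$ share a normal line exactly when they are $P(e)$ and $P(-e)$ for a critical point $e$ of $w$.

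If $w$ is constant, then $p$ and $p^*$ always share a normal line, and $|p-p^*|=w=\operatorname{diam}K$. If $w$ is not constant, analyticity shows that the points sharing a normal line with another point form a compact set of surface measure zero. We can then include this set in $Z$. In both cases, Theorem D gives the following.

**Lemma 6.** *Let $C\subset\Sigma$ be compact with $\sigma(C)=0$, and let $g\in G$. There are a motion $\gamma$ from the identity to $g$, a null set $N$, and points $p_t\in\Sigma\setminus C$ such that $\gamma(t)(\Sigma\setminus[p_t])\subset N$ for all $t$.*

We also need a local version of Proposition 1. Interiors of subsets of $\Sigma$ are taken in $\Sigma$.

**Lemma 7.** *There is $\kappa=\kappa(K)>0$ with the following property. Let $\gamma$ be a motion, let $O\subset\Sigma$ and $V\subset\mathbb R^n$ be compact, and let $W\subset\mathbb R^n$. Suppose that, for every $t$:*

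1. *$V$ is disjoint from $\gamma(t)(\Sigma\setminus\operatorname{int}O)$;*
2. *$\gamma(t)([p])$ meets $W$ for every $p\in O$.*

*Then $|W|\ge\kappa\,|V\cap(\gamma(0)K\,\triangle\,\gamma(1)K)|$.*

*Proof.* We may assume that $W$ is open and, by (1), that $\gamma$ is polygonal. Let $\Phi(t,p)=\gamma(t)p$ and
$$\Omega=\{(t,p)\in[0,1)\times O:\ \gamma(t)p\in\operatorname{int}\gamma(s)K\text{ for all }s\in(t,1]\}.$$
As before, $\Omega$ is Borel. Taking last entrance times and using hypothesis 1, we get
$$\Phi(\Omega)\supset V\cap(\operatorname{int}\gamma(1)K\setminus\gamma(0)K).$$
It suffices to bound $|\Phi(\Omega)|$ by a constant times $|W|$. Reversing time then handles the other half of the symmetric difference.

If the width is not constant, hypothesis 2 says that $\Phi(\Omega)\subset W$.

Suppose the width is constant, and put $\Psi(t,p)=\gamma(t)p^*$. This map is injective on $\Omega$. Indeed, suppose $\Psi(t,p)=\Psi(s,q)$ with $t<s$. Then $\gamma(s)K$ contains $\gamma(t)p^*$ and has $\gamma(t)p$ as an interior point. These points are at distance $\operatorname{diam}K$, which is impossible. The case $t=s$ is immediate.

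Let $\lambda>0$ be the minimum of the Jacobian of $p\mapsto p^*$. By (2), $\ell_{p^*}=\pm\ell_p$. Hence $J\Phi(t,p^*)=J\Phi(t,p)$, and so $J\Psi\ge\lambda J\Phi$.

Put $\Omega'=\Omega\setminus\Phi^{-1}(W)$. Hypothesis 2 gives $\Psi(\Omega')\subset W$. Therefore
$$|\Phi(\Omega)|\le|W|+\int_{\Omega'}J\Phi\le|W|+\lambda^{-1}|\Psi(\Omega')|\le(1+\lambda^{-1})|W|.\qquad∎$$

**Proof of Theorem F(a).** Lemma 6 shows that $\#[p]$ punctures suffice. With fewer punctures, the hypotheses of Lemma 7 hold for $O=\Sigma$, $W=N$ and any compact $V$. This forces $\gamma(1)K=\gamma(0)K$. ∎

**Proof of Theorem F(b).** The core $C=C(E)$ is compact and $H$-invariant. Also $h([p])=[hp]$ for $h\in H$.

Suppose $\sigma(C)=0$, and apply Lemma 6. Since $p_t\notin C$, some $h\in H$ satisfies $hE\cap[p_t]=\emptyset$. Then $\gamma(t)hE\subset N$, and Lemma 5 gives the strong Kakeya property.

Suppose instead that $C$ has an interior point $p_0$. Choose a closed ball $V$ centred at $p_0$ and disjoint from $\Sigma\setminus\operatorname{int}C$. The set
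$$\mathcal U=\{g\in G:V\cap g(\Sigma\setminus\operatorname{int}C)=\emptyset\}$$
is open and contains $H$. The symmetry group of $K$ is a compact Lie group. So we can choose $\delta>0$ such that the closed $\delta$-neighbourhood of $H$ lies in $\mathcal U$ and contains no symmetry of $K$ outside $H$.

If $\operatorname{dist}(g,H)=\delta$, then $|V\cap(K\triangle gK)|>0$. Otherwise $K$ and $gK$ would coincide near $p_0$. Their boundaries are compact connected analytic hypersurfaces, so they would coincide everywhere, contrary to the choice of $\delta$. By continuity and compactness, there is $\mu>0$ such that
$$|V\cap(K\triangle gK)|\ge\mu\qquad\text{whenever }\operatorname{dist}(g,H)=\delta .$$

Take any motion $\gamma$ from the identity to an isometry at distance greater than $\delta$ from $H$. Stop it when its distance from $H$ first equals $\delta$. The stopped motion stays in $\mathcal U$, and $[p]$ meets $E$ for every $p\in C$. Lemma 7, with $O=C$ and $W=\gamma[E]$, gives $|\gamma[E]|\ge\kappa\mu$. Thus $E$ fails the strong Kakeya property.

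Finally, let $E$ be subanalytic. Then $\Sigma\setminus C$ is the projection of the subanalytic set $\{(h,p):[hp]\cap E=\emptyset\}$ in the compact analytic manifold $H\times\Sigma$. Subanalytic sets are closed under proper projections and complements, and those with empty interior have measure zero [2]. So one of the two cases above applies. ∎
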